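\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\tM}{\widetilde M}
\newcommand{\pint}[2]{\llbracket #1,#2\rrbracket}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\diam}{diam}

\title[Codimension one Anosov flows and intersection graphs]{Codimension one Anosov flows and the geometry of their intersection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a trichotomy for transitive codimension one Anosov flows on closed manifolds of any dimension. Such a flow is generically product, is skew, or has two-sided branching, according as its intersection graph is bounded, a quasi-line, or a nonelementary quasi-tree. In the last case the fundamental group is acylindrically hyperbolic, and the elements representing periodic orbits have density zero in every word metric. For a class of skew flows that includes geodesic flows and the recent counterexamples to Verjovsky's conjecture, we determine the word metrics in which this density is zero. The answer can depend on the generating set: we give geodesic flows whose periodic elements have density zero in one word metric and positive lower density in another.
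\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main theorems}
Plante and Thurston \cite{PT} proved that a closed manifold with a codimension one Anosov flow has a fundamental group of exponential growth. In dimension three, Barthelm\'e, Mann, Paulet and Zalloum \cite{BMPZ} recently obtained much finer information. They showed that the intersections of stable and unstable leaves define a quasi-tree. When the flow is not $\R$-covered, they used the action on this quasi-tree to prove that a typical element of the fundamental group represents no periodic orbit. Their proof uses the Barbot--Fenley trichotomy \cite{Ba95,Fe94,Fe95}, chains of lozenges and a circle at infinity, all of which require the orbit space to be a plane.

In higher dimensions, Verjovsky's conjecture predicted that there were only suspensions. Fenley, Mann and Potrie \cite{FMP} have now disproved it, so a structure theory is needed there too. This article gives a trichotomy in every dimension. It also takes up the counting problem for skew flows, which \cite{BMPZ} leaves open.

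Throughout, $\phi$ is a transitive $C^2$ Anosov flow with one-dimensional strong unstable bundle on a closed connected manifold $M$, and $G=\pi_1(M)$. Transitivity is automatic if $\dim M\geq 4$ \cite{Ve}. Let $\Lambda$ be the space of weak stable leaves of the universal cover $\tM$. It is a simply connected $1$-manifold, possibly non-Hausdorff. For $x\in\tM$, the leaves that meet the weak unstable leaf of $x$ form an open interval $I(x)\subset\Lambda$. The \emph{intersection graph} $X$ has vertex set $\Lambda$, and two leaves are adjacent if they lie in a common interval $I(x)$.

\begin{thmintro}\label{thm:A}
The graph $X$ is a quasi-tree, and exactly one of the following holds.
\begin{enumerate}[(i)]
\item The flow is \emph{generically product}: for some orientation of $\Lambda$, any two leaves have a common upper bound, and for a residual set of $x\in\tM$ the interval $I(x)$ contains every leaf above the leaf of $x$. In this case $\diam X\leq2$. If moreover $\Lambda\cong\R$, then $I(x)=\Lambda$ for a residual set of $x$.
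\item The flow is \emph{skew}: there is a homeomorphism $\Lambda\cong\R$ under which distinct leaves $s,t$ are adjacent if and only if $|s-t|<1$. In this case $X$ is a quasi-line.
\item The leaf space has two-sided branching. In this case the action of $G$ on $X$ is nonelementary and has a loxodromic element with the weak proper discontinuity (WPD) property.
\end{enumerate}
\end{thmintro}

Let $\cP\subset G$ be the set of \emph{periodic elements}, meaning those freely homotopic to a nonzero multiple of a periodic orbit. Generating sets are always finite and symmetric. For a generating set $S$, with balls $B(n)$, put
\[
\delta_S(n)=\frac{|\cP\cap B(n)|}{|B(n)|}.
\]

\begin{corintro}\label{cor:B}
If $\phi$ is neither generically product nor skew, then $G$ is acylindrically hyperbolic and $\delta_S(n)\to0$ for every $S$.
\end{corintro}

We turn to skew flows. Call $\phi$ \emph{central} if $G$ has a central element $z$ of infinite order such that $\Gamma=G/\langle z\rangle$ is Gromov hyperbolic. Central flows are skew (Lemma \ref{lem:central}). Geodesic flows of closed orientable hyperbolic $2$-orbifolds are central. So are the flows of \cite{FMP}, after orienting the circle fibers.

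A central flow gives an action of $G$ on $\R$ in which $z$ is the unit translation, and hence a translation number $\rot\colon G\to\R$. Call a word in $S$ \emph{geodesic} if its image in $\Gamma$ is a geodesic word. Call $S$ \emph{coherent} if $\rot$ is bounded on geodesic words.

\begin{thmintro}\label{thm:C}
Let $\phi$ be central and let $S$ be any generating set.
\begin{enumerate}[(i)]
\item There is $c>0$ such that $\delta_S(n)\geq cn^{-3}$ for large $n$. In particular, $\cP$ and $G$ have the same critical exponent.
\item If $S$ is coherent, then $\liminf\delta_S(n)>0$.
\item If $S$ is not coherent, then $\delta_S(n)\to0$.
\end{enumerate}
\end{thmintro}

Item (i) answers the question about geodesic flows in the final remark of \cite{BMPZ}. Incoherent generating sets always exist. Coherent ones can exist too, so the genericity theorem of \cite{BMPZ} does not extend to skew flows, even those with orientable foliations.

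\begin{thmintro}\label{thm:D}
Let $\phi$ be the geodesic flow of the orientable $(2,4,q)$ triangle orbifold, with $q\geq5$. This is an Anosov flow on a closed $3$-manifold. There are generating sets $S\subset S'$ of $G$ with
\[
\liminf_{n\to\infty}\delta_S(n)>0\qquad\text{and}\qquad\lim_{n\to\infty}\delta_{S'}(n)=0 .
\]
\end{thmintro}

Theorem \ref{thm:A} falls short of a classification in two respects. In dimension three, case (i) consists of the suspensions, by the theorems of Barbot and Fenley. We do not prove this in higher dimensions. Nor do we decide whether case (iii) occurs when $\dim M\geq4$.

\subsection{Connections with earlier work}
The graph $X$ is the graph $X^+$ of \cite{BMPZ}, which builds on Barbot's distance on leaf spaces \cite{Ba98}. Proposition \ref{prop:quasitree} adapts their proof that it is a quasi-tree. Our WPD argument also follows theirs in matching pairs of nonseparated leaves along an axis, in the spirit of the criterion for trees in \cite{MO}. The difference is that we find the axis using only the action on $\Lambda$.

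The map $\eta$ of Section \ref{sec:elementary} is the analogue of the one-step map of Barbot and Fenley, and of Thurston's slithering map \cite{Th}. Proposition \ref{prop:Rcovered} is close to the theorem of Fenley and Potrie that uniform Reebless foliations of $3$-manifolds are $\R$-covered \cite{FP}. Geodesic automata were used to study the distribution of quasimorphisms by Calegari and Fujiwara \cite{CF}. Our use of Sperner's theorem is Erd\H{o}s's argument for the Littlewood--Offord problem.

\subsection*{Outline}
Section \ref{sec:graph} collects background and shows that $X$ is a quasi-tree. Section \ref{sec:WPD} treats two-sided branching. Section \ref{sec:elementary} treats the remaining flows and proves Theorem \ref{thm:A} and Corollary \ref{cor:B}. Section \ref{sec:density} proves Theorems \ref{thm:C} and \ref{thm:D}.

\section{Codimension one flows and their associated graphs}\label{sec:graph}

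\subsection{Background: leaves and leaf spaces}
Lift a Riemannian metric to $\tM$. Let $\pi\colon\tM\to\Lambda$ be the projection, and write $H_s=\pi^{-1}(s)$. We use the following classical facts; see \cite{Ve} and \cite{FH}.
\begin{enumerate}[(F1)]
\item The manifold $\tM$ is contractible. Each $H_s$ is a properly embedded hyperplane with two complementary components, and no transversal to the foliation meets it twice.
\item In $M$ and in its finite covers, the periodic orbits are dense, and so is each weak stable or weak unstable leaf.
\item If $g\neq1$ fixes $s\in\Lambda$, it preserves a unique orbit $o\subset H_s$, and this orbit is preserved by the whole stabilizer of $s$. After possibly inverting $g$, every orbit of $H_s$ converges to $o$ under iteration of $g$, and $g^{-1}$ contracts $I(o)$ to $s$. In particular, $s$ is the only fixed point of $g$ in $I(o)$.
\end{enumerate}
Thus $\cP$ is the set of nontrivial elements with a fixed point in $\Lambda$. By transversality, $\{x:t\in I(x)\}$ is open for each $t\in\Lambda$.

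The space $\tM$ is \emph{uniformly contractible}: each ball of radius $r$ contracts inside a ball whose radius depends only on $r$. The leaves, with their intrinsic metrics, are uniformly contractible too, with constants independent of the leaf. Indeed, flowing for a time that depends only on $r$ carries a leafwise $r$-ball into a thin tube around an orbit segment of bounded length.

Orient $\Lambda$ and let $G^+$ be the orientation-preserving subgroup of $G$. By (F2), it acts minimally on $\Lambda$. Write $s<t$ if a positively oriented arc runs from $s$ to $t$. Denote by $s^+$ and $s^-$ the components of $\Lambda\setminus\{s\}$ on the positive and negative sides of $s$.

A \emph{branching pair} is a pair of distinct nonseparated leaves. It is an \emph{upper pair} if its members have the same leaves immediately below them, and a \emph{lower pair} if they have the same leaves immediately above them. For an upper pair $\{u,u'\}$ and a lower pair $\{v,v'\}$ we have
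\begin{equation}\label{eq:pairs}
u^+\cup\{u\}\subset u'^-,\qquad v'^-\cup\{v'\}\subset v^+ .
\end{equation}
\emph{Two-sided branching} means that pairs of both kinds exist. No open interval of $\Lambda$ contains a branching pair.

The \emph{pseudo-interval} $\pint st$ consists of $s$, $t$ and the leaves that separate them. The next two facts hold in any simply connected $1$-manifold \cite{Ba98,Fe03}.
\begin{enumerate}[(L1)]
\item Every path from $s$ to $t$ contains $\pint st$, and $\pint st\subset\pint sr\cup\pint rt$ for all $r$. The set $\pint st$ is a finite disjoint union of compact, possibly degenerate, arcs. The end of each arc and the start of the next form a branching pair. These are the only branching pairs in $\pint st$, and we call them its \emph{jumps}.
\item Suppose there is no upper pair. Then any two leaves have a common upper bound. Each set $R_s=\{t:t\geq s\}$ is a half-line contained in an open interval, and $s^-=\{t:t<s\}$. The members of a lower pair have the same leaves strictly above them.
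\end{enumerate}

\subsection{$X$ is a quasi-tree}
The open intervals $I(x)$ cover $\Lambda$, so $X$ is connected. The members of a branching pair are at distance at most $2$ in $X$.

\begin{lem}\label{lem:paths}
Let $s=v_0,\dots,v_k=t$ be an edge path in $X$ with $k\geq1$. Each point of $\pint st$ is within distance $1$ of some $v_i$ with $i<k$, and $\pint st$ has at most $k-1$ jumps.
\end{lem}

\begin{proof}
Join $v_i$ to $v_{i+1}$ by an arc inside an interval $I(x_i)$. By (L1), these $k$ arcs cover $\pint st$, which gives the first assertion. An arc containing two leaves contains the pseudo-interval between them. As $I(x_i)$ contains no branching pair, each of our $k$ arcs meets at most one of the arcs that make up $\pint st$.
\end{proof}

In particular, $d_X(s,c)\leq d_X(s,t)$ whenever $c\in\pint st$.

\begin{prop}\label{prop:quasitree}
The graph $X$ is quasi-isometric to a tree.
\end{prop}

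\begin{proof}
Let $m$ be the midpoint of a geodesic from $s$ to $t$. The set $\pint st$ contains a finite sequence from $s$ to $t$ whose consecutive terms are at distance at most $2$. By Lemma \ref{lem:paths}, each term is within $1$ of a vertex of the geodesic. Consecutive vertices obtained in this way are at most $4$ apart, so some term $c$ has $d_X(c,m)\leq3$. Every path from $s$ to $t$ passes within $1$ of $c$, and hence within $4$ of $m$. This is Manning's bottleneck criterion \cite[Theorem 4.6]{Ma}.
\end{proof}

\section{Nonelementary graphs and WPD elements}\label{sec:WPD}

In this section $\Lambda$ has two-sided branching. A loxodromic element $g$ is \emph{WPD} if there is a vertex $s$ with the following property: for every $r$ there is $N$ such that only finitely many elements of $G$ move both $s$ and $g^Ns$ by at most $r$.

\begin{lem}\label{lem:compress}
For all leaves $c,s$ and all signs $\epsilon,\epsilon'$, some element of $G^+$ maps $c^\epsilon\cup\{c\}$ into $s^{\epsilon'}$.
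\end{lem}

\begin{proof}
If both signs are positive, use minimality to move $c$ above $s$. If both are negative, move $c$ below $s$. If $\epsilon=-$ and $\epsilon'=+$, use minimality to find a lower pair $\{v,v'\}$ with $v>s$. Then $v'^-\subset v^+\subset s^+$ by \eqref{eq:pairs}, and we already know how to map $c^-\cup\{c\}$ into $v'^-$. The last case is symmetric, with an upper pair.
\end{proof}

\begin{prop}\label{prop:WPD}
The action of $G$ on $X$ has a loxodromic WPD element and is nonelementary.
\end{prop}

\begin{proof}
Fix an upper pair $\{u,u'\}$. By (F3), $u$ has a neighborhood in which no other leaf is fixed by a nontrivial element of the stabilizer of $u$. By minimality there is a lower pair $\{v,v'\}$ with $v$ in this neighborhood and $v>u$. Then
\begin{equation}\label{eq:stab}
\text{only the identity fixes both $u$ and $v$.}
\end{equation}
Lemma \ref{lem:compress} gives $g\in G^+$ mapping $u'^-\cup\{u'\}$ into $v'^-$. With \eqref{eq:pairs}, we get a bi-infinite chain
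\[
\cdots\supset u'^-\supset u^+\supset v^+\supset v'^-\supset g(u'^-)\supset g(u^+)\supset\cdots
\]
in which each set contains the leaf that defines the next. So each term of the sequence $\dots,u',u,v,v',gu',gu,\dots$ separates the earlier terms from the later ones. It follows that $\pint{u'}{g^ku'}$ has at least $2k$ jumps. By Lemma \ref{lem:paths}, $g$ is loxodromic.

Given $r$, put $s=u'$ and $t=g^{2N}u'$. Take $N$ so large that the four leaves $g^Nu'$, $g^Nu$, $g^Nv$, $g^Nv'$ are at distance more than $r$ from both $s$ and $t$. Suppose $h$ moves $s$ and $t$ by at most $r$. The images of the four leaves under $h$ lie in
\[
\pint{hs}{ht}\subset\pint{hs}{s}\cup\pint st\cup\pint{t}{ht}.
\]
They are at distance more than $r$ from $hs$ and $ht$, so by Lemma \ref{lem:paths} they lie in $\pint st$. They form two branching pairs, which are therefore jumps of $\pint st$. This leaves finitely many possibilities for the pair $(hg^Nu,hg^Nv)$. By \eqref{eq:stab}, that pair determines $h$. Hence $g$ is WPD.

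The group $G$ has exponential growth \cite{PT}, so it is not virtually cyclic. An action of such a group with a loxodromic WPD element is nonelementary \cite{BF}.
\end{proof}

\section{Elementary graphs and proof of Theorem \ref{thm:A}}\label{sec:elementary}

Now suppose that $\Lambda$ does not have two-sided branching. Choose the orientation so that there is no upper pair. Passing to a double cover changes neither $\Lambda$ nor $X$, so we may assume $G=G^+$.

Call $x\in\tM$ \emph{complete} if $I(x)\supset R_{\pi(x)}$. For $t\in\Lambda$, put
\[
K_t=\{x\in\tM:\pi(x)<t\text{ and }t\notin I(x)\}.
\]
The two remaining cases of the trichotomy are distinguished by whether some $K_t$ has interior.

\subsection{The generically product case}

\begin{lem}\label{lem:baire}
If every $K_t$ has empty interior, then the complete points form a residual set and $\diam X\leq2$.
\end{lem}

\begin{proof}
Each $K_t$ is the intersection of an open set with a closed set. Having empty interior, it is nowhere dense. Fix a countable dense subset of $\Lambda$. Every incomplete point lies in $K_t$ for some $t$ in this subset, so the complete points are residual.

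Given leaves $s$ and $s'$, we can therefore choose complete points $x$ and $x'$ with $s\in I(x)$ and $s'\in I(x')$. A common upper bound of $\pi(x)$ and $\pi(x')$ lies in both intervals. Thus $d_X(s,s')\leq2$.
\end{proof}

\subsection{The skew case}
In this subsection we assume that some $K_{t_0}$ contains a nonempty open set $V$. The first step turns this local hypothesis into a bound along whole leaves.

\begin{lem}\label{lem:eta}
For every leaf $s$, the supremum
\[
\eta(s)=\sup\{t>s: t\text{ is adjacent to }s\}
\]
exists in $R_s$. The map $\eta$ is $G$-equivariant and nondecreasing, and $\eta(s)>s$.
\end{lem}

\begin{proof}
By (F2), every weak unstable leaf meets a translate of $V$. So every interval $I(x)$ is bounded above, and has a supremum $b(x)\in R_{\pi(x)}$.

Choose a lifted periodic orbit $o_0$ that meets $V$. Let $s_0$ be its leaf and let $g\neq1$ preserve it. Then $g$ fixes $s_1=b(o_0)$, and so preserves an orbit $o_1\subset H_{s_1}$. Repeating this gives fixed points $s_0<s_1<s_2<\cdots$ of $g$ in the half-line $R_{s_0}$. Fixed points are isolated by (F3), so this sequence is unbounded. Choose $m$ with $s_m>t_0$.

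We claim that $s_0$ and $s_m$ are not adjacent. Otherwise $s_m\in I(o)$ for some orbit $o\subset H_{s_0}$. Then $I(g^ko)$ contains $s_0$ and $s_m$, and hence $t_0$, for every $k$. But some $g^ko$ meets $V$ by (F3), a contradiction.

Given any $s$, choose $\gamma\in G$ with $\gamma s_0>s$. An interval $I(x)$ containing $s$ and $\gamma s_m$ would also contain $\gamma s_0$, contrary to the claim. So $\eta(s)$ exists and is at most $\gamma s_m$.

If $s<s'<t$ and $t$ is adjacent to $s$, then $t$ is adjacent to $s'$. This gives monotonicity. The other assertions are immediate.
\end{proof}

It remains to rule out lower pairs. We will do this with a degree argument for the following maps between leaves.

\begin{lem}\label{lem:map}
There is a constant $C$ with the following property. Whenever $s<t\leq\eta^2(s)$, the inclusion $H_s\to\tM$ is homotopic to a continuous map $f\colon H_s\to H_t$, by a homotopy whose tracks have diameter at most $C$.
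\end{lem}

\begin{proof}
Choose finitely many compact foliation boxes $Q_i$ whose translates cover $\tM$, and write $\pi(Q_i)=[a_i,b_i]$. Choose compact sets $T_i\subset\tM$ with $\pi(T_i)=[a_i,\eta^2(b_i)]$; a finite union of transversals will do. Let
\[
Z=\{(\gamma x,\gamma y):\gamma\in G,\ x\in Q_i,\ y\in T_i,\ \pi(x)\leq\pi(y)\text{ for some }i\}.
\]
The distance $d(x,y)$ is bounded on $Z$. If $\pi(x)\leq t\leq\eta^2(\pi(x))$, then $(x,y)\in Z$ for some $y\in H_t$.

Consider $(x,y),(x',y')\in Z$ such that $x$ and $x'$ are at leafwise distance at most $1$, and $y$ and $y'$ lie on one leaf. We claim that the leafwise distance from $y$ to $y'$ is uniformly bounded.

Suppose not, and take a sequence $(x_k,y_k),(x'_k,y'_k)$ along which this distance tends to infinity. After translating and passing to a subsequence, we may assume that the first pair stays in a fixed $Q_i\times T_i$, that the second stays in a fixed $\gamma Q_j\times\gamma T_j$, and that the four points converge to $x,y,x',y'$. Then $x$ and $x'$ lie on one leaf $r$, and $\pi(y),\pi(y')\in R_r$. These last two leaves are limits of the same sequence. They lie in a common open interval by (L2), so they are equal.

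Now lift a leafwise path from $y$ to $y'$ to nearby leaves. A leaf meets a foliation box in at most one plaque. For large $k$, we therefore get leafwise paths of bounded length from $y_k$ to $y'_k$. This contradiction proves the claim.

Triangulate $H_s$ by simplices of leafwise diameter at most $1$. For each vertex $x$, choose $f(x)\in H_t$ with $(x,f(x))\in Z$. By the claim and the uniform contractibility of leaves, $f$ extends one skeleton at a time so that the images of simplices have uniformly bounded diameter. Hence $d(x,f(x))$ is uniformly bounded. The homotopy is built in the same way, using the uniform contractibility of $\tM$.
\end{proof}

\begin{prop}\label{prop:Rcovered}
The leaf space $\Lambda$ is homeomorphic to $\R$.
\end{prop}

\begin{proof}
Suppose there is a lower pair. Fix leaves $r<t<\eta(r)$. By minimality, there are lower pairs $\{v_j,s_j\}$, $j\in\mathbb N$, where the $v_j$ are distinct points of $(r,t)$. By (L2), we have $s_j<t$ and $\eta(s_j)>v_j>r$. So $\eta^2(s_j)\geq\eta(r)>t$, and Lemma \ref{lem:map} gives maps $f_j\colon H_{s_j}\to H_t$.

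\emph{Step 1: a compact set meets only finitely many $H_{s_j}$.} The leaves $s_j$ are distinct, since they have different sets of leaves above them. They are pairwise incomparable: if $s_i<s_j$, then $s_j>v_i>r$, and $R_r$ would contain the branching pair $\{v_j,s_j\}$. A foliation box therefore meets at most one $H_{s_j}$.

\emph{Step 2: each side of each leaf contains arbitrarily large balls.} Let $s$ be a leaf and let $D\subset\tM$ be a closed ball. The compact set $\pi(D)$ has an upper bound, so $D$ lies on the negative side of a translate of $s$. For the other side, note that the sets $s_j^-$ are pairwise disjoint by (L2). Together with Step 1, this gives $\pi(D)\subset s_j^+$ for some $j$. Then $D$ lies on the positive side of any translate of $s$ below $s_j$.

\emph{Step 3: each $f_j$ is surjective.} Suppose $y\in H_t$ is not in the image. By Step 2, choose $p$ on the negative side of $H_{s_j}$ and $p'$ on the positive side of $H_t$, both at distance more than $C$ from $H_{s_j}$. Join them by a path that meets $H_t$ only at $y$.

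The homotopy of Lemma \ref{lem:map} is proper and avoids $p$ and $p'$. So it preserves the mod $2$ intersection number with this path. That number is $1$ for the inclusion, because $H_{s_j}$ separates $p$ from $p'$. It is $0$ for $f_j$, whose image misses the path. This is a contradiction.

By Step 3, every $H_{s_j}$ meets the closed ball of radius $C$ about any fixed point of $H_t$. This contradicts Step 1. So there are no branching pairs, and $\Lambda\cong\R$.
\end{proof}

\begin{prop}\label{prop:skew}
The flow $\phi$ is skew.
\end{prop}

\begin{proof}
The set of points near which $\eta$ is constant is open and invariant. If it were nonempty, it would be all of $\Lambda$ by minimality. Then $\eta$ would be constant, contradicting $\eta(s)>s$. So $\eta$ is strictly increasing. Its image is invariant, hence dense, so $\eta$ is a homeomorphism of $\Lambda\cong\R$. It has no fixed point, and we can choose the coordinate so that $\eta(s)=s+1$. The intervals $I(x)$ are open, so leaves $s<t$ are adjacent exactly when $t<\eta(s)$.
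\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The graph $X$ is a quasi-tree by Proposition \ref{prop:quasitree}. If there is two-sided branching, Proposition \ref{prop:WPD} gives (iii). Otherwise, Lemma \ref{lem:baire} and Proposition \ref{prop:skew} show that $\phi$ is generically product or skew. The geometry of $X$ makes the three cases mutually exclusive. Finally, suppose that $\Lambda\cong\R$ and $\phi$ is not skew. Then Lemma \ref{lem:baire} applies to both orientations, so $I(x)=\Lambda$ for a residual set of $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
We are in case (iii). Thus $G$ is finitely generated, is not virtually cyclic, and acts on a hyperbolic graph with a loxodromic WPD element. Such a group is acylindrically hyperbolic by \cite[Theorem 1.2]{Os}. For such an action and any generating set, the proportion of loxodromic elements in $B(n)$ tends to $1$, by \cite[Theorem 1.1]{Ch}. Periodic elements fix a vertex of $X$, so they are not loxodromic.
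\end{proof}

\section{Density of periodic elements and critical exponent}\label{sec:density}

In this section $\phi$ is central.

\begin{lem}\label{lem:central}
There is a homeomorphism $\Lambda\cong\R$ under which $z$ is the unit translation. The group $G$ preserves orientation, and $\phi$ is skew.
\end{lem}

\begin{proof}
Acylindrically hyperbolic groups have finite center \cite{Os}. So there is no two-sided branching, and we may assume that there is no upper pair. The fixed set of $w=z^2$ is $G$-invariant and consists of isolated points. By minimality, it is empty.

If $t$ is an upper bound of $s$ and $ws$, then $t$ and $wt$ both lie in $R_{ws}$, so they are comparable. After possibly inverting $w$, the open $G^+$-invariant set $\{s:ws>s\}$ is nonempty, and hence equals $\Lambda$. A lower pair $\{v,v'\}$ would now give a branching pair $\{wv,wv'\}$ in $R_v$, which is impossible. So $\Lambda\cong\R$.

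As $z$ has no fixed point, it is conjugate to the unit translation, and any homeomorphism commuting with it preserves orientation. In this coordinate, (F3) shows that $I(x)$ has length at most $2$ whenever $x$ lies on a lifted periodic orbit. Such points are dense, so the open set $\{x:0,3\in I(x)\}$ is empty. This excludes case (i) of Theorem \ref{thm:A}.
\end{proof}

We recall the standard properties of the translation number. It is homogeneous, and it satisfies
\[
\rot(z^kg)=k+\rot(g),\qquad|\rot(gg')-\rot(g)-\rot(g')|\leq1.
\]
It vanishes exactly on the elements with a fixed point, that is, on $\cP\cup\{1\}$. In particular, an element of $\Gamma$ has at most one periodic lift.

Fix $S$. Write $\|g\|$ for word length in $G$, $\bar g$ for the image of $g$ in $\Gamma$, and $|\cdot|$ for word length in $\Gamma$. The group $\Gamma$ is nonelementary, since $G$ has exponential growth. By Coornaert's theorem \cite{Co}, there is $h>0$ such that the balls and spheres of radius $n$ in $\Gamma$ have cardinality comparable to $e^{hn}$. Since $|\rot(g)|\leq C\|g\|$, we get
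\begin{equation}\label{eq:ball}
ce^{hn}\leq|B(n)|\leq Cne^{hn}\qquad(n\geq1).
\end{equation}
Here and below, $c$ and $C$ are positive constants that may change from line to line.

\subsection{Lower bounds}

\begin{lem}\label{lem:closing}
For each $g\in G$ there is $f\in G$ with $\rot(fg)=0$ and $\|f\|\leq C(1+|\rot(g)|)$.
\end{lem}

\begin{proof}
Let $a\in G$ have an attracting fixed point $p$, and let $O$ be a compact neighborhood of $p$ inside its basin. By minimality, there are an integer $N$ and a finite set $F\subset G$ such that every interval of length at most $1/N$ lies in $z^k\beta O$ for some $k\in\mathbb Z$ and $\beta\in F$. Cut $[0,1]$ into $N$ equal closed intervals $J_i$. By minimality again, we can choose $\gamma_i\in G$ and $m$ such that $\gamma_ia^mO\subset J_i$ for all $i$.

The interval $g([0,1])$ has length $1$, so some $gJ_i$ lies in a set $z^k\beta O$. Put $f=z^{-k}\gamma_ia^m\beta^{-1}$. Then $fg$ maps $J_i$ into itself, so $\rot(fg)=0$. This equality forces $|k|\leq|\rot(g)|+C$.
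\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(i)]
Lift each element of the sphere of radius $m$ in $\Gamma$ along one geodesic word. By the pigeonhole principle, there is a set $A$ of at least $ce^{hm}/m$ of these lifts whose translation numbers lie in one interval of length $1$.

In a nonelementary hyperbolic group there is a finite set $F$ such that, for all $\alpha$ and $\beta$, some $f\in F$ satisfies $|\alpha f\beta|\geq|\alpha|+|\beta|-C$. Lift $F$ to $G$. To each $(a,b)\in A^2$, associate the element $g=afb^{-1}$, with $f$ chosen in this way. Then $\|g\|\leq2m+C$ and $|\rot(g)|\leq C$.

By hyperbolicity, $\bar a$ is within bounded distance of the $m$-th vertex of a fixed geodesic from $1$ to $\bar g$. So the map $(a,b)\mapsto g$ is boundedly many to one. Lemma \ref{lem:closing} now gives
\[
|\cP\cap B(2m+C)|\geq ce^{2hm}/m^2
\]
for large $m$. Combine this with \eqref{eq:ball}.
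\end{proof}

We will twice use the following observation.

\begin{lem}\label{lem:split}
In a metric space with integer distances, let $p_0,\dots,p_k$ be a path with steps of size at most $1$, and suppose $d(p_0,p_k)\geq k-j$. Then the path is a concatenation of at most $j+1$ geodesic paths and at most $j$ single steps.
\end{lem}

\begin{proof}
Remove a maximal geodesic initial segment together with the next step, and repeat until what remains is geodesic. The number of steps in each removed piece exceeds the distance between its endpoints by at least $1$. So at most $j$ pieces are removed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(ii)]
Let $S$ be coherent. If $g\in B(n)$ and $|\bar g|=n-j$, then Lemma \ref{lem:split} gives $|\rot(g)|\leq C(j+1)$. Hence
\[
|B(n)|\leq C\sum_{j\geq0}(j+1)e^{h(n-j)}\leq Ce^{hn}.
\]
On the other hand, geodesic words give at least $ce^{hn}$ elements of $B(n)$ with bounded translation number. By Lemma \ref{lem:closing}, $|\cP\cap B(n+C)|\geq ce^{hn}$ for large $n$.
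\end{proof}

\subsection{Incoherent generating sets}
For $\gamma\in\Gamma$ and $j\geq0$, let
\[
A_j(\gamma)=\{\rot(g):\bar g=\gamma,\ \|g\|\leq|\gamma|+j\}.
\]
We will show that a typical $\gamma$ has a short lift with large translation number. If it also has a short periodic lift, the next lemma produces many other short lifts.

\begin{lem}\label{lem:interpolate}
For each $j$ there are $j'$ and $C_j$ such that $|A_{j'}(\gamma)|\geq\diam A_j(\gamma)/C_j$ for all $\gamma$.
\end{lem}

\begin{proof}
Let $w$ and $w'$ be words of length at most $|\gamma|+j$ that represent lifts of $\gamma$. Let $p_i$ and $p'_i$ be their prefixes of length $i$, for $0\leq i\leq|\gamma|+j$, using the whole word when $i$ exceeds its length. The projected paths are $(1,j)$-quasigeodesics with the same endpoints. So there are words $b_i$, of length bounded in terms of $j$, with $\bar p_i\bar b_i=\bar p'_i$. Take the first and last $b_i$ to be empty.

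The elements $g_i=p_ib_i(p'_i)^{-1}w'$ are lifts of $\gamma$ that run from $w'$ to $w$. They have length at most $|\gamma|+j'$, where $j'$ depends only on $j$. Each $g_{i+1}g_i^{-1}$ is a power of $z$. It is conjugate, and hence equal, to an element whose length is bounded in terms of $j$. So $\rot(g_i)$ changes by a bounded amount at each step.
\end{proof}

We need two results on hyperbolic groups. The first is Cannon's theorem \cite{Ca}. There is a finite directed graph, with edges labeled by $S$ and an initial state from which every state can be reached, whose paths from the initial state spell exactly one geodesic word for each element of $\Gamma$. Its adjacency matrix has spectral radius $e^h$. A strongly connected component is \emph{maximal} if its spectral radius is also $e^h$.

The second is the growth quasi-tightness theorem of Arzhantseva and Lysenok \cite{AL}. There is a constant $c_0$ with the following property. For any $\gamma\in\Gamma$, a set of geodesic words whose image in $\Gamma$ has growth exponent $h$ contains a word with a subword $v$ such that
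\begin{equation}\label{eq:contain}
\bar v=\beta\gamma\beta',\qquad|\beta|,|\beta'|\leq c_0 .
\end{equation}
In particular, such a $v$ labels a path in each maximal component. Put $j_0=4c_0$.

\begin{lem}\label{lem:spread}
Suppose $S$ is not coherent. For each $K$, the number of $\gamma$ with $|\gamma|\leq n$ and $A_{j_0}(\gamma)\subset[-K,K]$ is $o(e^{hn})$.
\end{lem}

\begin{proof}
We mark certain loops in each maximal component $\cC$. Fix a state of $\cC$, and distinguish two cases according to the loops based at that state.

\emph{Type 1: two loops have different ratios of translation number to length.} Take large powers of these loops with equal lengths, and connect them by fixed paths to any state $x\in\cC$. This gives loops $\ell_x^0,\ell_x^1$ at $x$, of equal length, with
\[
\rot(\ell_x^1)-\rot(\ell_x^0)>2K+4 .
\]
Mark both. Replacing one occurrence of $\ell_x^0$ by $\ell_x^1$ in a word raises its translation number by more than $2K$.

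\emph{Type 2: all loops have the same ratio $\mu$.} Any path $v$ in $\cC$ extends to such a loop by adding boundedly many edges. So $|\rot(v)-\mu|\bar v||\leq C$. Since $S$ is symmetric and incoherent, there are geodesic words $u$ with $\mu\rot(u)\leq0$ and $|\rot(u)|$ arbitrarily large.

Apply \eqref{eq:contain} with $\gamma=\bar u$ to get a path $v$ in $\cC$, and let $b,b'$ be geodesic words for $\beta,\beta'$. Replacing $v$ by $bub'$ in a word preserves its image in $\Gamma$ and adds at most $j_0$ to its length. It changes the translation number by at least $|\rot(u)|-C$. Choose $u$ so that this exceeds $2K$. At each state of $\cC$, mark one loop that contains $v$.

These properties survive taking powers, so we may assume that all marked loops have the same length $N$. Cut each path of length $n$ from the initial state into consecutive blocks of length $N$, followed by a shorter remainder.

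Removing the marked loops from the $N$-th power of the adjacency matrix lowers an entry in every irreducible block of maximal spectral radius. By Perron--Frobenius, it lowers the spectral radius. So for each fixed $m$, only $o(e^{hn})$ paths have at most $m$ marked blocks.

If a path has a marked block of type 2, its element $\gamma$ satisfies $\diam A_{j_0}(\gamma)>2K$. It remains to consider paths with more than $m$ marked blocks, all of type 1. Exchanging the loops $\ell_x^0$ and $\ell_x^1$ divides these paths into cubes $\{0,1\}^k$ with $k>m$. In each cube, the paths with translation number in $[-K,K]$ form an antichain. By Sperner's theorem, their proportion is at most $2^{-k}\binom{k}{\lfloor k/2\rfloor}\leq m^{-1/2}$.

Since $m$ is arbitrary, the estimate holds for spheres. Summing gives it for balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(iii)]
Fix $j\geq j_0$ and $K>0$. An element $g\in\cP\cap B(n)$ is determined by $\gamma=\bar g$, and we count three kinds of $\gamma$.
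\begin{itemize}
\item At most $Ce^{h(n-j)}$ satisfy $|\gamma|<n-j$.
\item By Lemma \ref{lem:spread}, only $o(e^{hn})$ satisfy $A_{j_0}(\gamma)\subset[-K,K]$.
\item For each of the others, $A_j(\gamma)$ contains $0$ and has diameter more than $K$. By Lemma \ref{lem:interpolate}, $\gamma$ has at least $K/C_j$ lifts in $B(n+j')$. So there are at most $C_j|B(j')||B(n)|/K$ of them.
\end{itemize}
With \eqref{eq:ball}, this gives
\[
\limsup_{n\to\infty}\delta_S(n)\leq Ce^{-hj}+C_j|B(j')|/K .
\]
Let $K\to\infty$, and then $j\to\infty$.
\end{proof}

\subsection{Special case: geodesic flows of triangle orbifolds}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Tile $\HH^2$ by regular right-angled $q$-gons, and let $Y$ be the dual graph. Each edge of $Y$ crosses one line of the tiling, called its \emph{wall}. Since $Y$ is the Cayley graph of the reflection group, a geodesic edge path crosses each wall at most once.

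The orientation-preserving symmetries of the tiling form the $(2,4,q)$ triangle group $\Gamma$, which acts freely and transitively on the oriented edges of $Y$. The manifold is $M=\Gamma\backslash\mathrm{PSL}_2(\R)$. The group $G$ consists of all lifts of elements of $\Gamma$ to the universal cover $\Lambda=\R$ of $\partial\HH^2$. In particular, $\phi$ is central.

\emph{The generating set.} For an oriented edge $e$, let $J(e)\subset\partial\HH^2$ be the open arc cut off by its wall, on the side to which $e$ points. Given a geodesic edge path, draw the oriented hyperbolic line through its first and last vertices. This line crosses all the walls of the path. Therefore
\begin{equation}\label{eq:arcs}
\text{the arcs $J(e)$ along a geodesic path share a point, and all omit a common point.}
\end{equation}

A \emph{successor} of $e$ is an edge that starts where $e$ ends and is not the reverse $e^*$ of $e$. Fix an oriented edge $e_0$ and a lift $\widetilde J\subset\R$ of $J(e_0)$. For each successor $e_i$ of $e_0$, with $1\leq i<q$, the arcs $J(e_0)$ and $J(e_i)$ intersect by \eqref{eq:arcs}. So we can choose $s_i\in G$ with
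\[
\bar s_ie_0=e_i,\qquad s_i\widetilde J\cap\widetilde J\neq\emptyset .
\]
Let $S=\{z^{\pm1},s_1^{\pm1},\dots,s_{q-1}^{\pm1}\}$. Under the identification $\gamma\mapsto\gamma e_0$, right multiplication by the $\bar s_i$ takes an edge to its successors.

Let $e,e',e''$ be distinct edges that end at one vertex. In the sequence $e,(e'')^*,e',e^*$, each term is a successor or a predecessor of the previous one. So an edge can be reversed in three steps. It follows that $S$ generates $G$. It also follows that
\begin{equation}\label{eq:length}
\ell(\gamma)\leq|\gamma|\leq\ell(\gamma)+6,
\end{equation}
where $\ell(\gamma)$ is the distance in $Y$ between the midpoints of $e_0$ and $\gamma e_0$. Indeed, follow a geodesic between the two midpoints, and reverse its first and last edges if necessary.

\emph{The set $S$ is coherent.} A geodesic word does not use $z^{\pm1}$, and it defines a path of edge midpoints in $Y$. By \eqref{eq:length} and Lemma \ref{lem:split}, it is a concatenation of at most six letters and at most seven subwords whose midpoint paths are geodesic. It suffices to bound $\rot$ on these subwords.

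Such a subword uses only the letters $s_i$, or only their inverses. To see this, note that at a change of sign three consecutive edges share a vertex, so the first and third midpoints are at distance at most $1$. By inverting, we may assume that the subword is positive. After deleting its first and last letters, it is empty or is a word $g_1\cdots g_k$ for which the edges $\bar g_1\cdots\bar g_ie_0$, $0\leq i\leq k$, form a geodesic edge path.

By \eqref{eq:arcs}, the arcs of these edges all omit some point $\zeta\in\partial\HH^2$. The intervals $g_1\cdots g_i\widetilde J$ are lifts of these arcs, and consecutive ones intersect. So they all lie between the same two consecutive lifts of $\zeta$. Hence $g_1\cdots g_k$ moves some point of $\R$ by less than $1$, and $|\rot(g_1\cdots g_k)|\leq1$. Thus $S$ is coherent, and Theorem \ref{thm:C}(ii) gives $\liminf\delta_S(n)>0$.

\emph{An incoherent set.} Let $S'=S\cup zS\cup z^{-1}S$. Multiplying every letter of a geodesic word of length $k$ in $S$ by $z$ gives a geodesic word in $S'$, and raises the translation number by $k$. So $S'$ is not coherent, and Theorem \ref{thm:C}(iii) gives $\delta_{S'}(n)\to0$.
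\end{proof}

\end{document}
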